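# Constraints on the septet-doublet mixing from inelastic unitarity and the tree-level $T$ parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixing angle $\beta$ between the Higgs doublet and a scalar septet of mass $M$ is limited to $\sin\beta\lesssim0.2$ by the one-loop oblique parameters, and to $\sin\beta\lesssim225\,{\rm GeV}/M$ by unitarity of vector boson scattering. We derive stronger limits. If the mixing comes from the usual dimension-7 operator, tree-level unitarity of single septet production requires $\tan\beta\le(202\,{\rm GeV}/M_A)^2$, where $M_A$ is the pseudoscalar mass. This holds for all values of the renormalizable couplings. With multiparticle final states the limit eventually falls as $M^{-5}$, and this power is optimal. We then replace the operator by an arbitrary renormalizable scalar sector that induces the mixing at tree level. In every such model, $M_A^2\sin^2\beta\cos^2\beta$ is bounded by the tree-level contributions of the additional multiplets to $T$. Barring cancellations in $T$, this gives $\sin\beta\lesssim60\,{\rm GeV}/M_A$ for cubic couplings up to 1 TeV, whatever the number of multiplets.

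## I. INTRODUCTION

The $\rho$ parameter severely restricts which scalars can take part in electroweak symmetry breaking. We label multiplets of ${\rm SU}(2)_L\times{\rm U}(1)_Y$ by $(n,Y)$, with $n=2I+1$ and $Q=I_3+Y/2$. Perturbative unitarity of the gauge interactions requires $n\le9$ [1]. In this range, the only multiplets whose vacuum expectation values (VEVs) preserve $\rho=1$ are the singlet, the doublet $\Phi:(2,1)$ and the septet $\eta:(7,4)$. The renormalizable doublet-septet potential has an accidental U(1) symmetry, so a septet VEV $v_\eta$ would leave a massless pseudoscalar. Hisano and Tsumura [2] broke this symmetry with a dimension-7 operator, which also induces $v_\eta$.

The mixing is measured by $\tan\beta=4v_\eta/v_\Phi$. It was constrained through the oblique parameters [3] in Refs. [2,4,5]. In particular, Geng, Tsai and Yu [5] found $\sin\beta\lesssim0.2$ in the minimal model, with little dependence on the septet mass $M$ up to 1.5 TeV. A scan of the full potential gave $\tan\beta\lesssim0.14$ from Higgs signal strengths and $M\gtrsim400$ GeV from direct searches [6]. Unitarity of longitudinal vector boson scattering was applied in Refs. [7,8]. The strongest limit at large mass known to us is that of Harris and Logan [8],

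$$\sin\beta\lesssim\frac{225\ {\rm GeV}}{M},\tag{1}$$

for degenerate charged scalars.

Neither the oblique limit nor Eq. (1) uses the fact that it takes six doublets to form a septet. We exploit this fact in two ways. First, the operator that induces $v_\eta$ gives large amplitudes for producing a single septet. Our treatment of these amplitudes follows the methods developed for fermion masses [9] and Higgs couplings [10]. Second, a renormalizable potential can break the accidental U(1) at tree level only through other VEVs, and these do shift $\rho$.

In Sec. II we derive the unitarity limits. In Sec. III we apply them to the one-loop $T$ parameter, prove the bound for extended scalar sectors, and compare with existing limits. Sec. IV contains our conclusions, and the longer calculations are given in two appendices.

## II. THE DOUBLET-SEPTET MIXING MODEL

Let $\varphi_a$ ($a=1,\dots,4$) and $\zeta_I$ ($I=1,\dots,14$) be the canonically normalized real components of $\Phi$ and $\eta$. The potential of Ref. [2] is

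$$V=V_0+\Big[\frac1{\Lambda^3}\eta\Phi(\Phi^*)^5+{\rm H.c.}\Big]\equiv V_0-\zeta\cdot J(\varphi).\tag{2}$$

Here $V_0$ is the most general renormalizable potential, with two mass terms and seven quartic couplings. Each of its terms contains equally many factors of $\eta$ and $\eta^*$. The *minimal model* of Ref. [5] drops the six quartic couplings that involve $\eta$, and keeps the bare mass $M_\eta$. We assume a neutral vacuum and write $v^2=v_\Phi^2+16v_\eta^2=(246\,{\rm GeV})^2$, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$.

The source $J$ is a homogeneous polynomial of degree six with two properties:

$$|J(\varphi)|=J_0\,\frac{|\varphi|^6}{v_\Phi^6},\qquad \nabla^2J=0.\tag{3}$$

The first holds because ${\rm SU}(2)_L$ is transitive on the directions of $\varphi$. The second holds because $\nabla^2J$ would be a septet built from four doublets.

The constant $J_0$ is fixed by the pseudoscalar mass. Give $\Phi^0$ and $\eta^0$ the phases $\theta_\Phi$ and $\theta_\eta$. Then $V_0$ is unchanged, while the last term of Eq. (2) becomes $-J_0v_\eta\cos(\theta_\eta-4\theta_\Phi)$. The canonical fields are $v_\Phi\theta_\Phi$ and $v_\eta\theta_\eta$, so

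$$M_A^2=J_0v_\eta\Big(\frac1{v_\eta^2}+\frac{16}{v_\Phi^2}\Big),\qquad\text{or}\qquad J_0=M_A^2c_\beta^2v_\eta.\tag{4}$$

This relation is exact at tree level for every $V_0$.

We now impose the criterion used for Eq. (1): the high-energy $s$-wave matrix must have no eigenvalue larger than $1/2$ in modulus [11]. With longitudinal bosons replaced by Goldstone bosons and $O(g^2)$ terms dropped, this matrix is $-V_{ijkl}/32\pi$. Here $V_{ijkl}$ is the fourth derivative of $V$ at the vacuum, acting on symmetric tensors. The criterion is therefore

$$|V_{ijkl}A_{ij}B_{kl}|\le16\pi\,\|A\|\,\|B\|\tag{5}$$

for all real symmetric $A$ and $B$, with $\|A\|^2=A_{ij}A_{ij}$. It is basis independent, so the mass matrices need not be diagonalized.

Let $\hat n$ be the unit vector along $\langle\varphi\rangle$. We write $\partial_h$ for the derivative along $\hat n$, and $\nabla_\perp$ for the three transverse derivatives. As the initial state we choose the traceless combination of doublet pairs

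$$u_{ab}=\frac{4\hat n_a\hat n_b-\delta_{ab}}{\sqrt{12}},\qquad\|u\|=1,\qquad u_{ab}\partial_a\partial_bJ=\frac2{\sqrt3}\,\partial_h^2J,\tag{6}$$

where the last equality uses $\nabla^2J=0$. As final states we take one septet and one doublet component. Since $V_0$ has no $\zeta\varphi^3$ vertex, these amplitudes come from $J$ alone.

At the vacuum, Eq. (3) gives $|\nabla J|^2=\frac12\nabla^2|J|^2=84J_0^2/v_\Phi^2$. The radial derivative accounts for $36J_0^2/v_\Phi^2$, which leaves $|\nabla_\perp J|^2=48J_0^2/v_\Phi^2$. By homogeneity, $\partial_h^3J=120J/v_\Phi^3$ and $\partial_h^2\nabla_\perp J=20\nabla_\perp J/v_\Phi^2$. Hence

$$\sum_{I,c}\big(u_{ab}V_{abcI}\big)^2=\frac43\big(120^2+20^2\cdot48\big)\frac{J_0^2}{v_\Phi^6}=44800\,\frac{J_0^2}{v_\Phi^6}.\tag{7}$$

Equation (5) requires $\sum_{k,l}(u_{ab}V_{abkl})^2\le(16\pi)^2$, and Eq. (7) occurs twice in this sum. It follows that $J_0\le\pi v_\Phi^3/\sqrt{350}$. With Eq. (4) we obtain our main result,

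$$\boxed{\ \tan\beta\le\frac{4\pi}{\sqrt{350}}\,\frac{v^2}{M_A^2}\simeq\Big(\frac{202\ {\rm GeV}}{M_A}\Big)^2\ }\tag{8}$$

No expansion in $\beta$ or in the CP-even mixing angle has been made, and the quartic couplings are arbitrary. For a common septet mass, Eq. (8) is stronger than Eq. (1) above 181 GeV. It falls below the oblique limit of Ref. [5] at about 450 GeV.

The inverse-square law is not special to the potential (2). Take any gauge-invariant potential for $\Phi$ and $\eta$, with operators of any dimension, and consider $W_L^+W_L^+\to\eta^{(+3)}W_L^-$. Let $M_2$ and $M_3$ be the masses of $\eta^{++}$ and $\eta^{(+3)}$. In unitary gauge, charge conservation allows only $\eta^{++}$ exchange. The kinetic term fixes the $\eta^{++}WW$ coupling to be $2\sqrt{15}\,s_\beta M_W^2/v$, and the $\eta^{(+3)}\eta^{--}W$ coupling to be $\sqrt6\,g$. Treating all three vector bosons as incoming, with total momentum $P$, we have up to a sign

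$$\mathcal M=\frac{6\sqrt{10}\,g\,s_\beta M_W^2}{v}\sum_{\rm cyclic}\frac{(\epsilon_1\cdot\epsilon_2)(2P\cdot\epsilon_3)}{M_2^2-(k_1+k_2)^2}
\simeq\frac{6\sqrt{10}\,s_\beta}{v^2}\sum_{z=s,t,u}\frac{z(z-M_3^2)}{z-M_2^2}.\tag{9}$$

The second form uses $\epsilon_i\simeq k_i/M_W$ and drops $O(g^2)$ terms. Since $s+t+u\simeq M_3^2$, the last sum tends to $3M_2^2-2M_3^2$ at high energy. Requiring $|\mathcal M|/(16\sqrt2\,\pi)\le1/2$ gives

$$s_\beta\,\big|3M_2^2-2M_3^2\big|\le\frac{4\pi v^2}{3\sqrt5}\simeq(337\ {\rm GeV})^2.\tag{10}$$

This single-channel limit loses its force only near $M_3^2=\frac32M_2^2$.

Equation (9) can be checked in the minimal model, where $M_2=M_3=M_\eta$ and $|\Lambda^{-3}|=8\sqrt3M_\eta^2v_\eta/v_\Phi^6$ [2]. The operator contains the term $(10/\sqrt{15})\,\eta^{(+3)}(\Phi^{+*})^3(\Phi^{0*})^2\Phi^0$ [5], and $\Phi^+\supset c_\beta G^+$. The resulting Goldstone vertex is $6\sqrt{10}\,s_\beta M_\eta^2/v^2$, in agreement with Eq. (9).

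An effective theory need not hold at $s\gg M^2$, so we also give a limit at finite energy. For this we use the minimal model, at leading order in $\beta$, $m_h^2/M^2$ and $M_W^2/M^2$. All septet states then have the same mass $M$. The state (6) can produce one septet together with $k=1,\dots,4$ doublet components. Summing these channels in Appendix A, we find that unitarity at the energy $\sqrt s>M$ requires

$$\tan\beta\le\frac{4\pi}{\sqrt{350}}\,\frac{v^2}{M^2}\Big[w_1+\frac{27}5\,y\,w_2+3y^2w_3+\frac16y^3w_4\Big]^{-1/2},\qquad y=\frac{s}{(4\pi v)^2}.\tag{11}$$

The phase-space factors $w_k(M^2/s)$ are listed in Eq. (A6). At $\sqrt s=2M$ they equal $0.75$, $0.2444$, $0.0726$ and $0.0206$. Validity of the model up to twice the septet mass thus nearly reproduces Eq. (8) at 500 GeV, and improves on it above about 700 GeV. The last term alone gives

$$\tan\beta\lesssim\Big(\frac{1.21\ {\rm TeV}}{M}\Big)^5,\tag{12}$$

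which is the asymptotic form of the limit.

This is the power suggested by the estimate $v_\eta\sim v^6/\Lambda^3M^2$ of Ref. [2] when $\Lambda\propto M$, and it cannot be improved. To see this, add multiplets $\Delta:(3,2)$ and $\Sigma:(5,4)$ of mass $m=KM$, with $K$ large and fixed. Couple them through

$$\varepsilon\,\big(m\,\Delta^*\Phi\Phi+\Sigma^*\Delta\Phi\Phi+\eta^*\Sigma\Phi\Phi^*\big)+{\rm H.c.},\tag{13}$$

and add small positive quartic terms to bound the potential from below. For small fixed $\varepsilon$ this theory is renormalizable and weakly coupled. Integrating out $\Delta$ and $\Sigma$ gives $\Lambda^{-3}\propto\varepsilon^3/m^3$. The coefficient is nonzero because each vertex couples the isospins to their maximal sum. Therefore $\tan\beta\propto\varepsilon^3K^{-3}(v/M)^5$.

## III. APPLICATIONS

### A. One-loop $T$ parameter in the minimal model

At fixed $\beta$, $\Delta T$ grows with $M_\eta$ [2,5]. Equation (8) shows that $\beta$ cannot be held fixed. The one-loop result of these references is

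$$\Delta T=\frac{(\kappa_h^2-1)D(m_h^2)+\kappa_H^2D(M_H^2)-15s_\beta^2D(M_\eta^2)}{16\pi s_W^2M_W^2}.\tag{14}$$

Here $\kappa_{h,H}$ are the couplings of the CP-even states to vector bosons in units of the standard model value, and they satisfy $\kappa_h^2+\kappa_H^2=1+15s_\beta^2$. The loop function is $D(a)=G(a,M_W^2)-G(a,M_Z^2)$, where $G$ can be written as

$$G(a,b)=\frac{a+b}2+4b\log b+3\int_0^\infty\frac{ab\,d\tau}{(\tau+a)(\tau+b)}.\tag{15}$$

Differentiation gives $0<\partial_a\partial_bG<3/a$, so that $0<-D'(a)<3(M_Z^2-M_W^2)/a$.

The numerator of Eq. (14) equals

$$(\kappa_h^2-1)\big[D(m_h^2)-D(M_\eta^2)\big]+\kappa_H^2\big[D(M_H^2)-D(M_\eta^2)\big].$$

Since $M_\eta^2$ is a diagonal entry of the CP-even mass matrix, we have $m_h\le M_\eta\le M_H$, and the second term is not positive. In the first term we use $\kappa_h^2-1\le15s_\beta^2$. With Eq. (8) and $M_A=M_\eta/c_\beta$, this gives

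$$\Delta T\le\frac{45s_\beta^2}{16\pi c_W^2}\log\frac{M_\eta^2}{m_h^2}\lesssim1.15\Big(\frac{202\ {\rm GeV}}{M_\eta}\Big)^4\log\frac{M_\eta^2}{m_h^2}.\tag{16}$$

Thus $\Delta T$ is at most $0.008$ at 1 TeV and $0.002$ at 1.5 TeV. The region of large mass and large $\Delta T$ in Ref. [5] violates tree-level unitarity.

### B. Mixing through additional multiplets

The limits of Sec. II could be relaxed if the fields that generate the operator are as light as the septet. We therefore consider a general renormalizable potential with any number of multiplets with $n\le9$. We assume that CP is conserved, that the vacuum is a neutral local minimum at tree level, and that the quartic couplings satisfy Eq. (5).

Now $v_\Phi$ and $v_\eta$ denote the doublet and septet VEVs, each summed in quadrature, and $M_A$ is the mass of the lightest physical pseudoscalar. Singlets are shifted so that their VEVs vanish. We call all remaining multiplets *mediators*. To first order, a mediator with canonically normalized VEV $v_i$ contributes

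$$\alpha_{\rm em}T_i=c_i\,\frac{v_i^2}{v^2},\qquad c_i=\frac{n_i^2-1-3Y_i^2}2,\tag{17}$$

and we define $\bar T=\sum_i|T_i|$. Let $\mu$ bound the cubic couplings with at least two mediator legs. That is, $|V'''(p_1,p_2,p_3)|\le\mu$ at the origin for unit vectors $p_j$, whenever two of them lie in the mediator space.

In Appendix B we show that the accidental U(1) extends to every term that is linear in the mediators. The pseudoscalar mass squared is therefore of second order in their VEVs, as is $\bar T$. For $\alpha_{\rm em}\bar T\le0.05$ the resulting inequality is

$$\boxed{\ M_A^2s_\beta^2c_\beta^2\le2\sqrt2\,\alpha_{\rm em}\bar T\;v\,(4\pi v+\mu)\Big[1+\frac{s_\beta}{\sqrt2}+4\sqrt{\alpha_{\rm em}\bar T}\Big]\ }\tag{18}$$

A septet VEV with a massive pseudoscalar thus always comes with tree-level contributions to $T$, although the septet itself gives none.

If all $T_i$ have the same sign, as in Eq. (13), then $\bar T$ is the magnitude of the total tree-level shift. Otherwise $\bar T$ can exceed it through cancellations of the Georgi-Machacek type [12]. Barring cancellations, we apply to $\bar T$ the limit $0.12$ used for $\Delta T$ in Ref. [5]. For $\alpha_{\rm em}=1/128$ and $s_\beta\le1/4$, Eq. (18) becomes

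$$s_\beta c_\beta\le\frac{52\ {\rm GeV}}{M_A}\sqrt{1+\frac{\mu}{3.1\ {\rm TeV}}}.\tag{19}$$

### C. Comparison with existing limits

Table I evaluates the formulae above. At 1 TeV, Eq. (8) is about five times stronger than both the oblique limit and Eq. (1). At 3 TeV, Eq. (11) is fifty times stronger than Eq. (1).

**TABLE I.** Upper limits on the mixing for a common mass $M=M_A$. The last row refers to the models of Sec. III B.

| $M$ (TeV) | 0.5 | 0.75 | 1 | 1.5 | 2 | 3 |
|---|---|---|---|---|---|---|
| $s_\beta$, Ref. [8] | 0.45 | 0.30 | 0.23 | 0.15 | 0.11 | 0.075 |
| $\tan\beta$, Eq. (8) | 0.16 | 0.072 | 0.041 | 0.018 | 0.010 | 0.0045 |
| $\tan\beta$, Eq. (11), $\sqrt s=2M$ | 0.17 | 0.070 | 0.035 | 0.012 | 0.0054 | 0.0015 |
| $s_\beta c_\beta$, Eq. (19), $\mu=1$ TeV | 0.12 | 0.080 | 0.060 | 0.040 | 0.030 | 0.020 |

Searches for charged scalars in vector boson fusion also constrain $\beta$. ATLAS excludes values of the Georgi-Machacek parameter $s_H$ above $0.10$–$0.36$ for masses between 200 and 1500 GeV [13]. The $H^{++}WW$ and $H^+WZ$ couplings are proportional to $\sqrt2s_H$ and $s_H$ in that model, and both to $\sqrt{15}s_\beta$ here [8]. For unit branching ratios, a rough translation gives limits on $s_\beta$ between $0.026$ and $0.13$. These searches can therefore be stronger than our bounds for a light septet. Equation (8) lies below their entire range for $M_A\ge1.3$ TeV, and it does not depend on decay modes.

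## IV. CONCLUSIONS

For a heavy septet, single production constrains the doublet-septet mixing much more strongly than vector boson scattering or the one-loop oblique parameters. In the dimension-7 model it gives $\tan\beta\le(202\,{\rm GeV}/M_A)^2$ for arbitrary quartic couplings. Multiparticle channels steepen this to the optimal power $M^{-5}$, compared with $M^{-1}$ for the previous unitarity limit. In renormalizable scalar sectors that induce the mixing at tree level, the $T$ parameter bounds it through Eq. (18).

Our unitarity limits are tree-level criteria, with the same status as Eq. (1). Two possibilities are covered by neither Sec. II nor Eq. (19). One is a set of light mediators whose contributions to $T$ cancel. The other is a loop-induced operator, as in the completion of Ref. [2], when the particles in the loop are about as light as the septet.

## Appendix A: Amplitudes and phase space for single septet production

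To first order in $J$, the amplitude from the state (6) to $\zeta_I\varphi_{c_1}\cdots\varphi_{c_k}$ is the contact term $u_{ab}\partial_a\partial_b\partial_{c_1}\cdots\partial_{c_k}J_I/\sqrt2$. In the minimal model, diagrams with an internal line are suppressed by $m_h^2$ or $M_W^2$ divided by its virtuality. Every region of phase space contributes positively to the unitarity sum. We may therefore cut out the regions of small virtuality, and remove the cut after taking $m_h^2/M^2$ and $M_W^2/M^2$ to zero.

We need $R_k=\frac43|\nabla^k\partial_h^2J|^2$ at the vacuum, in units $J_0=v_\Phi=1$. All derivatives of $J$ are harmonic, so

$$|\nabla^kJ|^2=\big(\tfrac12\nabla^2\big)^k|\varphi|^{12}=84,\ 5040,\ 201600,\ 4838400\qquad(k=1,2,3,4).\tag{A1}$$

Define $b_q=|\nabla_\perp^qJ|^2$. Along the axis $\varphi=h\hat n$, the tensor $\nabla_\perp^qJ$ is proportional to $h^{6-q}$. Sorting the derivatives into radial and transverse ones gives

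$$|\nabla^kJ|^2=\sum_{q=0}^k\binom kq\Big[\frac{(6-q)!}{(6-k)!}\Big]^2b_q,\qquad R_k=\frac43\sum_{q=0}^k\binom kq\Big[\frac{(6-q)!}{(4-k)!}\Big]^2b_q.\tag{A2}$$

The first relation determines $b_0,\dots,b_4=1,\ 48,\ 1740,\ 46080,\ 855360$. The second then yields

$$R_1=44800,\quad R_2=967680,\quad R_3=9676800,\quad R_4=25804800.\tag{A3}$$

With $r=M^2/s$, the phase-space volume for one massive and $k$ massless particles is

$$\Pi_k(s)=\frac1{8\pi}\Big(\frac s{16\pi^2}\Big)^{k-1}\frac{w_k(r)}{k!\,(k-1)!}.\tag{A4}$$

Splitting off one massless particle gives the recursion

$$\Pi_k(s)=\frac1{16\pi^2}\int_{M^2}^sds'\Big(1-\frac{s'}s\Big)\Pi_{k-1}(s'),\tag{A5}$$

whose solution is

$$\begin{aligned}
w_1&=1-r,\\
w_2&=1-r^2+2r\log r,\\
w_3&=1+9r-9r^2-r^3+6r(1+r)\log r,\\
w_4&=1+28r-28r^3-r^4+12r(1+3r+r^2)\log r.
\end{aligned}\tag{A6}$$

For a normalized $s$-wave state with elastic amplitude $a_0$, the squared inelastic amplitudes sum to ${\rm Im}\,a_0-|a_0|^2\le1/4$. Equivalently, $\sum_f\int d\Pi_f\,|\mathcal M_f|^2\le8\pi$ [9]. Including $1/k!$ for the final doublet components, we obtain

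$$\sum_{k=1}^4\frac{R_kJ_0^2}{2\,k!\,v_\Phi^{2k+4}}\,\Pi_k(s)\le8\pi.\tag{A7}$$

The ratios $R_k/[R_1(k!)^2(k-1)!]$ are $1$, $27/5$, $3$ and $1/6$. Together with Eq. (4), this gives Eq. (11).

## Appendix B: Pseudoscalar mass in the extended models

Only multiplets with a neutral component matter, and we choose $Y\ge0$, so that $Y\le n-1\le8$. We assign to each multiplet a charge

$$q=\begin{cases}0&\text{if } n\le4\ \text{ or }\ Y\le1,\\ 1&\text{if } n\ge5\ \text{ and }\ 2\le Y\le6,\\ 2&\text{if } Y=7,8.\end{cases}\tag{B1}$$

Doublets have $q=0$ and septets have $q=1$. Let $\phi(\theta)$ be the vacuum with each multiplet multiplied by $e^{iq\theta}$, and set $f(\theta)=V(\phi(\theta))$. We bound $f''(0)$ from both sides.

**Lower bound.** The gradient of $V$ vanishes at the vacuum, so $f''(0)$ is the mass matrix evaluated on the CP-odd vector $\phi'(0)$. The neutral Goldstone direction is obtained by replacing $q$ with $Y$. The squared distance of $\phi'(0)$ from this direction is at least its doublet and septet part, so

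$$f''(0)\ge M_A^2\min_t\big[t^2v_\Phi^2+(1-4t)^2v_\eta^2\big]=M_A^2v_\eta^2c_\beta^2.\tag{B2}$$

**Terms with at most one mediator.** These terms conserve $q$. A term without mediators could violate it only if it contained a septet and at least four doublets, which is not renormalizable. In a term with one mediator $X^*$, the other fields, at most three, must form the representation of $X$. If their net septet and doublet numbers are $k$ and $l$, then $Y_X=4k+l$. There are three cases.

- With no septet, $n_X\le4$, so $q_X=0=k$.
- With one septet, $n_X\ge5$, $k=1$ and $|l|\le2$, so $q_X=1$.
- With two or three septets, $|l|\le1$. Then $Y_X\le1$ for $k=0$, $Y_X=4$ for $k=1$, and $Y_X=7$ or $8$ for $k=2$. Again $q_X=k$.

**Terms with more mediators.** By hypercharge conservation, the charge of a monomial is the signed sum of $\delta=q-Y/4$ over its fields. Doublets have $\delta=-1/4$ and septets have $\delta=0$. Mediators have $|\delta|\le1/2$, except for $(4,3)$, which has $\delta=-3/4$.

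With two mediators, charge $\pm2$ would require the monomial $(4,3)^2\Phi^2$ or its conjugate. With three or four mediators, charge $\pm3$ would require $(4,3)^4$ or its conjugate. Neither conserves hypercharge. Hence $f={\rm const}+f_2+f_3$, where $f_2$ collects the interactions with two mediators and $f_3$ those with more. These are trigonometric polynomials of degree at most one and two, respectively.

**Upper bound.** Write the vacuum as $d+e+x$, the doublet, septet and mediator parts. Split $x=x_++x_-$ into parts with even and odd $q$. Let $C$ and $L$ be the third and fourth derivatives of $V$ at the origin, so that

$$f_2(0)=\tfrac12C(d+e,x,x)+\tfrac14L(d+e,d+e,x,x).$$

Since $f_2$ has degree at most one, $f_2''(0)=[f_2(\pi)-f_2(0)]/2$. At $\theta=\pi$ only $e$ and $x_-$ change sign, and therefore

$$\begin{aligned}-f_2''(0)={}&C(d,x_+,x_-)+\tfrac12L(d,d,x_+,x_-)+\tfrac12L(e,e,x_+,x_-)\\&+\tfrac12\sum_\pm\big[C(e,x_\pm,x_\pm)+L(d,e,x_\pm,x_\pm)\big].\end{aligned}\tag{B3}$$

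The symmetrized product of two unit vectors has norm at most $1$, and norm $1/\sqrt2$ if they are orthogonal. Pairing each mediator with $d$ or $e$ in Eq. (5), we bound every $L$ in Eq. (B3) by $8\pi$ times the product of the lengths of its arguments. Thus

$$|f_2''(0)|\le(4\pi v+\mu)\big(v\,|x_+||x_-|+v_\eta|x|^2\big).\tag{B4}$$

The remaining part is $f_3=\frac16C(x,x,x)+\frac16L(d+e,x,x,x)+\frac1{24}L(x,x,x,x)$, evaluated on the rotated fields. The same estimates give, for all $\theta$,

$$|f_3|\le\tfrac16|x|^3\big(\mu+8\sqrt2\,\pi v+4\pi|x|\big).$$

Bernstein's inequality [14] states that $\sup|p'|\le N\sup|p|$ for a trigonometric polynomial $p$ of degree $N$. Applying it twice with $N=2$, we find

$$|f_3''(0)|\le2(4\pi v+\mu)|x|^3\qquad\text{for }|x|\le(3-2\sqrt2)\,v.\tag{B5}$$

**Relation to $\bar T$.** A neutral component requires $Y\equiv n-1$ modulo 2, so every mediator has a nonzero even $c_i$ in Eq. (17). For $n\le9$, the value $|c_i|=2$ occurs only for $(3,2)$, which has $q=0$. Hence $\alpha_{\rm em}\bar Tv^2\ge2|x_+|^2+4|x_-|^2$, and

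$$|x_+||x_-|\le\frac{\alpha_{\rm em}\bar Tv^2}{4\sqrt2},\qquad|x|^2\le\frac{\alpha_{\rm em}\bar Tv^2}2.\tag{B6}$$

The condition in Eq. (B5) holds for $\alpha_{\rm em}\bar T\le0.05$. Combining Eqs. (B2) and (B4)–(B6) with $v_\eta=vs_\beta/4$ gives Eq. (18).
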